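\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\QB}{Q_{\mathrm{B}}}
\newcommand{\LLS}{R_{\mathrm{LLS}}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\allowdisplaybreaks

\title{Quantum Erasure Channel with Classical Feedback:\\
Beyond the Leung--Lim--Shor Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum communication over the qubit erasure channel when the
receiver can send unlimited classical messages back to the sender. The
best known rate, due to Leung, Lim and Shor, is $(1-p)^2$ for erasure
probability $p\le 1/2$ and $(1-p)/(1+2p)$ for $p\ge 1/2$. We prove that
this rate is not the capacity. It is strictly exceeded on an open
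interval around $p=1/2$, where the capacity is larger than $0.250013$
while the known rate is $1/4$. In our scheme the sender deposits a
nonlinear function of her data with the receiver, who announces it only
after the environment has learned it. The analysis rests on a theorem
that turns any classical protocol of a certain type into a quantum code,
with a rate given by Shannon entropies. The exact capacity remains open.
\end{abstract}

\section{Introduction}
The erasure channel is one of the few quantum channels for which most
capacities are known. With erasure probability $p$, its unassisted
quantum capacity is $\max\{0,1-2p\}$, and free two-way classical
communication raises this to $1-p$ \cite{BDS}. An exception is the
capacity $\QB(p)$ with classical messages from the receiver to the
sender only, which is feedback in Shannon's sense. Such feedback does
increase the quantum capacity \cite{BDS,Bowen}, but it is not known by
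how much. Leung, Lim and Shor \cite{LLS} proved that
$\LLS(p)\le \QB(p)\le (1-p)/(1+p)$, where
\begin{equation}\label{eq_LLS}
\LLS(p):=\begin{cases}(1-p)^2,& p\le 1/2,\\ (1-p)/(1+2p),& p\ge 1/2.\end{cases}
\end{equation}
To our knowledge, this lower bound has not been improved since it
appeared in 2007. It is natural to ask whether it is the capacity.

In this work, we show that it is not. We concentrate on $p=1/2$, where
the two protocols behind \eqref{eq_LLS} give the same rate $1/4$. Both
are based on Harrow's coherent teleportation \cite{Harrow}. One
retransmits the teleportation bits until they arrive, and the other does
the same with superdense coding. In both, feedback only reports which
transmissions were erased. In our scheme the receiver also measures some
of the qubits that arrive, and the sender's later inputs depend on the
outcomes.

Richer forms of feedback have been used before in other settings. For the
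specially constructed retro-correctable channels of \cite{BDSS}, the
receiver measures part of the output and returns the result. Adaptive
protocols for the depolarizing channel are given in \cite{ALeung}. In
classical secret-key agreement, Maurer \cite{Maurer} showed that publicly
selecting a subset of the samples can reverse the order of the receiver
and the eavesdropper, and our announcement is a selection of this kind.
We also use one-time pads created by erasures, as in \cite{Czap}, but
with the roles reversed: our pads are known to the environment and
hidden from the receiver.

Our main contribution is the strict inequality $\QB(p)>\LLS(p)$ for all
$p$ near $1/2$. The scheme exploits the fact that a bit is cheaper to
send if the environment already knows something about it, because an
erasure then destroys less coherence. Plain retransmission profits from
each leak once. Our scheme profits from the same leak a second time,
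after an announcement has made the receiver uncertain about the leaked
bit again.

We also give a general way to analyze such schemes. We define a class of
purely classical protocols, and show that each of them yields a quantum
code whose rate is determined by three Shannon entropies and the number
of transmissions. The proof combines coherent teleportation, the Pauli
encoding of entanglement-assisted communication \cite{BSST}, compression
with quantum side information \cite{DW}, and entanglement concentration
\cite{BBPS}.

Section~\ref{sec_Form} defines the capacity and the classical protocols,
and Section~\ref{sec_Result} states the results.
Section~\ref{sec_Achieve} constructs a classical protocol with the
required entropies, and Section~\ref{sec_Lift} proves the conversion to a
quantum code. Numerical estimates and auxiliary proofs are in the
appendices.

\section{Problem Formulation}\label{sec_Form}
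The sender, the receiver and the environment are called Alice, Bob and
Eve. With probability $r:=1-p$ the channel delivers its input qubit to
Bob. With probability $p$ it delivers the qubit to Eve and gives Bob an
orthogonal erasure symbol. Between channel uses, Alice and Bob may apply
any local operations, and Bob may send Alice any classical message. They
share no prior entanglement, and Alice can reach Bob only through the
channel.

A rate $R$ is achievable if, with $n$ channel uses, Alice can deliver
$\lfloor nR\rfloor$ qubits that are maximally entangled with a reference
system, with fidelity tending to one. The capacity $\QB(p)$ is the
supremum of the achievable rates. Worst-case fidelity gives the same
capacity \cite{BKN}. Since Bob can add erasures of his own, $\QB(p)$ is
nonincreasing in $p$. Logarithms are to base two, $h(\cdot)$ is the binary
entropy function, and an \emph{ebit} is a shared Bell pair.

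A \emph{transfer protocol} is the following classical procedure. Alice,
Bob and Eve hold lists of bits $A$, $B$ and $E$. Initially $A=V$, where
$V$ is uniform on $\{0,1\}^m$ with $m\ge1$, and $B$ and $E$ are empty.
There is a bounded number of steps, each of one of four kinds.
\begin{itemize}
\item \emph{Computation.} Alice replaces $A$ by its image under an
injective map with a fixed output length.
\item \emph{Open transmission.} One bit is removed from $A$. It is
appended to $B$ with probability $r$ (it is \emph{received}) and to $E$
with probability $p$ (it is \emph{erased}), independently of everything
before. The outcome is called the \emph{flag}.
\item \emph{Safe copy.} One bit of $A$ is appended to $B$ and also stays
in $A$.
\item \emph{Announcement.} A bit that is a function of $B$ is appended to
both $A$ and $E$.
\end{itemize}
The choice of each step, and the decision to stop, may depend on the
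earlier flags but not on the contents of the lists. Hence the sequence
$S$ of all flags is independent of $V$. For each value of $S$, the final
triple $(A,B,E)$ is an injective function of $V$.

Let $a$ and $c$ be the expected numbers of open transmissions and of safe
copies. Put $\kappa:=(1+r)/(2r^2)$, and define the \emph{score} of the
protocol in terms of the final lists by
\begin{align}
\sigma:={}&\kappa H(B|S)+\Big(\kappa-\frac1r\Big)H(V|A,E,S)\notag\\
&-\frac1r H(E|S)-a-\kappa c.\label{eq_Score}
\end{align}

\section{Main Result}\label{sec_Result}
\begin{theorem}[Improved Rate]\label{thm_Main}
We have $\QB(1/2)>0.250013$. Moreover, there is an open interval
containing $1/2$ on which $\QB(p)>\LLS(p)$.
\end{theorem}

The theorem is derived from the following general bound.

\begin{theorem}[Conversion]\label{thm_Lift}
Let $1/2\le p<1$. Every transfer protocol satisfies
\begin{equation}\label{eq_Rate}
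\QB(p)\ge \frac{m}{m/r^2-\sigma}.
\end{equation}
\end{theorem}

At $p=1/2$ the right-hand side is $m/(4m-\sigma)$, with
\[
\sigma=3H(B|S)+H(V|A,E,S)-2H(E|S)-a-3c.
\]
It is therefore enough to find one protocol with a positive score. The
obvious candidates with $m=1$ break even. Doing nothing has score $0$.
Transmitting $V$ itself once has score $3/2+1/2-1-1=0$. Transmitting
copies of $V$ until one arrives has score $3-1-2=0$, in the limit of many
allowed attempts.

\begin{remark}
Theorem~\ref{thm_Main} settles whether \eqref{eq_LLS} is the capacity,
but it does not determine $\QB(p)$. The gain is small, and the parameters
below are chosen so that it can be checked by hand. We obtain no
improvement for $p$ far from $1/2$.
\end{remark}

\section{Achievability Proof}\label{sec_Achieve}
In this section we prove Theorem~\ref{thm_Main}, assuming
Theorem~\ref{thm_Lift}. Fix $1/2\le p<1$. Everything in this section is
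classical.

Let $\alpha=1/25$ and $\beta=1/12$. Take independent bits
$K,K',G\sim\Ber(1/2)$, $N\sim\Ber(\alpha)$ and $W\sim\Ber(\beta)$, and put
\[
Y:=K\wedge W,\qquad T:=Y\vee N,\qquad
X:=\begin{cases}K,&N=0,\\K',&N=1.\end{cases}
\]
A \emph{sample} is the tuple $(K,K',G,N,Y)$, and $P$ denotes its law. The
bit $W$ only serves to define $P$ and is held by no one.

\subsection{High-level Description}
This subsection is motivation and is not used in the proof. Take $p=1/2$,
and suppose that no channel use is wasted on something Bob already knows.
On average, the score then behaves as follows. A bit $\xi$ that is
received earns $H(\xi|B)-H(\xi|E)$. A bit that is erased costs
$I(\xi;A|E)$, where $A$ is what Alice keeps.

Alice first gives away $Y$. If it is erased, she pays $I(K;Y)$, and on
the rare event $Y=1$ Eve learns that $K=1$. Alice then sends $X$, which
almost always equals $K$. If it is received, she earns $I(X;Y)$, and only
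the small amount $I(K;Y|X)$ is still outstanding. At this point Bob
nearly knows $K$, so sending $K$ again would seem to earn nothing.

Now consider the event $T=1$. It contains the samples with $Y=1$, where
Eve knows $K$. It also contains the decoy samples with $N=1$, where $X$
has nothing to do with $K$. Given $T=1$, Bob is again uncertain about
$K$, while Eve's knowledge is intact. Sending $K$ on these samples earns
a second reward.

Alice must know $T$ to do this. She cannot keep it, since it would make
the erasures of $Y$ and $N$ more costly. She therefore deposits $T$ with
Bob under the mask $G$, and gives away $N$ as well. If both $Y$ and $N$
are erased, then Eve knows $T$ and announcing it costs nothing. Only in
that case does Alice remove the mask and Bob announce $T$.

\subsection{Source Generation and Detailed Coding Process}
Let $n$ run through the integers for which $nP$ is integer valued, and put
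$t:=n^{3/4}$. Define
\[
\bar\ell:=\frac rp\,(1+pr+p^2+p^2r),\qquad \ell:=\lceil n\bar\ell+t\rceil .
\]

{\flushleft\bf Source}:\par
Among the sequences of $n$ samples of type $P$, fix a subset $\mathcal T$
whose size is the largest possible power of two. Alice's first
computation maps $V$ bijectively onto $\mathcal T\times\{0,1\}^\ell$. She
then holds $n$ samples and $\ell$ uniform bits, which we call
\emph{candidates}. Let $\mu$ be their joint law. Let $\nu$ be the law of
$n$ independent samples and $\ell$ independent uniform bits. The support
of $P$ has $24$ points, so the usual bounds for types \cite[Ch.~11]{CT}
give
\begin{equation}\label{eq_Dom}
\mu\le 2(n+1)^{24}\,\nu,\qquad m=nH(P)+\ell-O(\log n).
\end{equation}

Below, \emph{hash bits} of a string are the values of independent,
uniformly random Boolean functions of that string. These functions are
fixed at the end of the error analysis. Alice can append any function of
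her list to it, and she can delete any bit that is a function of the
rest, since both operations are injective.

{\flushleft\bf Step 0 (pads)}:\par
Alice openly transmits a copy of each candidate. The candidates whose
copies are erased are called \emph{pads}. They are known to Alice and Eve
but not to Bob. A \emph{masked transmission} of a bit $\xi$ is an open
transmission of $\xi\oplus\Theta$, where $\Theta$ is the first unused
pad. The pad counts as used only if the transmission is received. If no
pad is left when one is needed, the protocol stops.

{\flushleft\bf Step 1 (deposit)}:\par
For each sample, Alice makes a safe copy of $T\oplus G$ and then deletes
this bit from her own list.

{\flushleft\bf Step 2 (three transmissions)}:\par
For each sample, Alice proceeds as follows.
\begin{enumerate}
\item She makes a masked transmission of $Y$ and keeps no copy of $Y$. If
it is received, the sample is of \emph{class 1}.
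\item Otherwise she openly transmits a copy of $X$, without a pad. If it
is erased, the sample is of \emph{class 2}.
\item Otherwise she makes a masked transmission of $N$ and keeps no copy
of $N$. The sample is of \emph{class 3} if it is received and of
\emph{class 4} if it is erased.
\end{enumerate}
Let $n_4$ be the number of samples of class 4.

{\flushleft\bf Step 3 (announcement)}:\par
Alice makes safe copies of $\lceil n_4H(T|X)+t\rceil$ hash bits of the
string of masks $G$ of class 4. Bob estimates these masks, using $X$ and
$T\oplus G$ as side information. He then announces the resulting estimate
of $T$ for each sample of class 4.

{\flushleft\bf Step 4 (second delivery)}:\par
For each sample of class 2, Alice makes a masked transmission of a copy
of $K$. For each sample of class 4, she makes a masked transmission of a
copy of $Z:=K\wedge T$, computed from the announced value of $T$.

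{\flushleft\bf Step 5 (public hash)}:\par
Let $\Gamma$ be the string consisting of all pads, the bits $X$ of class
2, and the bits $K$ or $Z$ whose transmission in Step 4 was erased. It is
a function of Alice's list, and it is also a function of Eve's list.
Alice openly transmits $\lceil(\eta+2t)/r\rceil$ hash bits of $\Gamma$.
The number $\eta$ depends only on the flags and is defined in
\eqref{eq_Eta} below.

\subsection{Analysis}
Call a list \emph{simple} if it is obtained by splitting the samples and
candidates into disjoint groups of at most two items and applying one
function to each group. We write $H_\mu$ and $H_\nu$ for entropies under
the two laws. The following facts hold uniformly over simple lists. The
second is the random binning argument of Slepian and Wolf \cite{SW}.

\begin{fact}\label{fact_Simple}
If $F$ is simple, then $H_\mu(F)=H_\nu(F)+o(n)$.
\end{fact}

\begin{fact}\label{fact_Hash}
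Let $F$ and $(F,F')$ be simple. Then $F'$ can be recovered from $F$ and at
least $H_\nu(F'|F)+t$ hash bits of $F'$, with error probability $o(1)$
under $\mu$.
\end{fact}
\begin{IEEEproof}
See Appendix~\ref{app_Facts}.
\end{IEEEproof}

{\flushleft\bf Error events}:\par
The four classes have probabilities $r$, $p^2$, $pr^2$ and $p^2r$. A sample
uses at most one pad, and it uses one with probability
$r+pr^2+r(p^2+p^2r)=p\bar\ell$. The expected number of pads is at least
$p(n\bar\ell+t)$. By Chebyshev's inequality, the pads run out with
probability $o(1)$. All lists have length $O(n)$, so this event changes
the quantities in \eqref{eq_Score} by $o(n)$, and we ignore it from now
on.

We have $H(G|X,T\oplus G)=H(T|X)$. By Fact~\ref{fact_Hash}, all
announcements in Step 3 are correct with probability $1-o(1)$.

Fix the flags of Steps 0--4. Let $B^\circ$ be Bob's list after Step 4 with
correct announcements, and with the hash bits of Step 3 replaced by the
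masks $G$ of class 4. Take $\Gamma$ with correct announcements as well,
and set
\begin{equation}\label{eq_Eta}
\eta:=H_\nu(\Gamma|B^\circ).
\end{equation}
Both $B^\circ$ and $B^*:=(B^\circ,\Gamma)$ are simple, as we see by grouping
each sample with the pad it uses. Since $\eta=O(n)$, at least $\eta+t$ hash
bits are received in Step 5 with probability $1-o(1)$. By
Fact~\ref{fact_Hash}, Bob's final list then determines $\Gamma$, except
with probability $o(1)$. We now fix hash functions for which the total
error probability is $o(1)$. This gives a transfer protocol.

{\flushleft\bf Final lists}:\par
Given the flags, and outside the error events, the final lists $B$ and
$B^*$ determine each other. Once the pads are removed, $B^*$ is equivalent
to the list described in Table~\ref{tab_Lists}. In the same sense, $A$ and
$E$ are equivalent to the lists $A^*$ and $E^*$ of that table. For $E$ we
use two observations. The announced bit $T$ is a function of $(Y,N)$, and
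the erased hash bits of Step 5 are functions of $\Gamma$, which Eve
already knows.

\begin{table}[t]
\centering
\caption{Contribution of one sample to the final lists}\label{tab_Lists}
\begin{tabular}{c|c|c|c|c}
Class & Probability & $B^*$ & $E^*$ & $A^*$\\\hline
1 & $r$ & $Y$ & -- & $N$\\
2 & $p^2$ & $X,K$ & $Y,X,[K]$ & $N$\\
3 & $pr^2$ & $X,N$ & $Y$ & --\\
4 & $p^2r$ & $X,T,Z$ & $Y,N,[Z]$ & $T$
\end{tabular}

\medskip
\parbox{0.95\columnwidth}{\footnotesize A bracketed entry is present when
the transmission in Step 4 is erased. In addition, $B^*$ contains all
candidates and every $T\oplus G$; $E^*$ contains all pads; and $A^*$
contains all candidates and every $(K,K',G)$.}
\end{table}

By Fano's inequality, replacing the actual lists by the starred ones
changes each entropy in \eqref{eq_Score} by $o(n)$. By
Fact~\ref{fact_Simple} and \eqref{eq_Dom}, the same holds when we evaluate
these entropies under $\nu$. Here we use
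$H(V|A,E,S)=m-H(A,E|S)$.

{\flushleft\bf Number of transmissions}:\par
Steps 1 and 3 give
\begin{equation}\label{eq_c}
c=n+np^2r\,H(T|X)+o(n).
\end{equation}
Let $j_0$ be the number of open transmissions received in Steps 0--4.
Each of them is a candidate that is not a pad, or a bit $X$, or a bit
masked by a pad that occurs nowhere else in $B^\circ$. Under $\nu$, these
bits and the $n$ bits $T\oplus G$ are independent and uniform. Given them,
the masks of class 4 have entropy $n_4H(T|X)$. Therefore
\[
H_\nu(B^*)=H_\nu(B^\circ)+\eta=j_0+n+n_4H(T|X)+\eta .
\]
Each open transmission is received with probability $r$, whatever
happened before. The expected number made in Steps 0--4 is thus
$\mathbb E[j_0]/r$, and Step 5 adds $\mathbb E[\eta]/r+o(n)$. Hence
\begin{equation}\label{eq_a}
ra=H(B|S)-c+o(n).
\end{equation}

\subsection{Rate Evaluation}
Substituting \eqref{eq_a} into \eqref{eq_Score} and using
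$\kappa-1/r=p/(2r^2)$, we obtain
\begin{align*}
\sigma={}&\frac{p}{2r^2}\big[H(B|S)-c+H(V|A,E,S)\big]\\
&-\frac1rH(E|S)+o(n).
\end{align*}
We read the entropies from Table~\ref{tab_Lists}. Each bit $T\oplus G$
adds one to $H(B|S)$, and these cancel the term $n$ in \eqref{eq_c}. A
sample contributes $H(Y|K)$ to $H(V|A,E,S)$ in class 1, $H(N)$ in class 3,
and nothing otherwise. It follows that $m/n\to\bar m:=H(P)+\bar\ell$ and
$\sigma/n\to\bar\sigma$, where
\begin{align}
\bar\sigma:={}&\frac{p}{2r^2}\,\bar g-\frac1r\,\bar e,\label{eq_Sbar}\\
\bar g:={}&\bar\ell+r\big[H(Y)+H(Y|K)\big]+p^2H(X,K)\notag\\
&+pr^2\big[H(X,N)+H(N)\big]\notag\\
&+p^2r\big[H(X,T,Z)-H(T|X)\big],\label{eq_gbar}\\
\bar e:={}&p\bar\ell+p^2\big[H(X,Y)+pH(K|X,Y)\big]+pr^2H(Y)\notag\\
&+p^2r\big[H(Y,N)+pH(Z|Y,N)\big].\label{eq_ebar}
\end{align}
The entropies in \eqref{eq_gbar} and \eqref{eq_ebar} refer to a single
sample with law $P$.

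\begin{fact}\label{fact_Num}
At $p=1/2$,
\begin{equation}\label{eq_Gain}
8\bar\sigma=H(Z|X,T)-H(Z|Y,N)-2I(K;Y|X).
\end{equation}
Moreover, $\bar\sigma>0.001079$ and $\bar m<5.08$.
\end{fact}
\begin{IEEEproof}
See Appendix~\ref{app_Rate}.
\end{IEEEproof}

Apply Theorem~\ref{thm_Lift} for each $n$ and let $n\to\infty$. This gives
\[
\QB(p)\ge R(p):=\frac{1}{1/r^2-\bar\sigma/\bar m},\qquad 1/2\le p<1 .
\]
By Fact~\ref{fact_Num}, $R(1/2)>1/(4-0.000212)>0.250013$. The functions
$R$ and $\LLS$ are continuous at $1/2$, and $\LLS(1/2)=1/4$. So
$\QB>\LLS$ on an interval to the right of $1/2$. For
$1/2-10^{-5}\le p\le 1/2$, monotonicity gives
$\QB(p)\ge\QB(1/2)>(1-p)^2$. This proves Theorem~\ref{thm_Main}.

\section{Conversion Proof}\label{sec_Lift}
We now prove Theorem~\ref{thm_Lift}. A \emph{coherent copy} of a qubit is
the isometry $\ket{x}_{\rm Alice}\mapsto\ket{x}_{\rm Alice}\ket{x}_{\rm Bob}$
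\cite{Harrow}. We use three known results.

\begin{fact}[\cite{LLS}]\label{fact_LLS}
With feedback, one ebit can be created with $1/r$ channel uses on
average. Two coherent copies can be made exactly with $1/r$ channel uses
and $1/r$ ebits on average. In each case the number of attempts is
geometric and independent of the data.
\end{fact}

The short proof is recalled in Appendix~\ref{app_Facts}.

\begin{fact}[{\cite[Theorem 1]{DW}}]\label{fact_DW}
Let $U$ be a finite classical variable and $Q$ a correlated
finite-dimensional quantum system. For $k$ independent copies, there is a
function $\varphi$ of $U^k$ with $kH(U|Q)+o(k)$ output bits, and for each
value of $\varphi$ a measurement on $Q^k$, that recover $U^k$ with average
error probability $o(1)$.
\end{fact}

\begin{fact}[\cite{BBPS}]\label{fact_Conc}
From $k$ copies of a bipartite pure state with entanglement entropy $H$,
local operations produce $kH-o(k)$ ebits with error $o(1)$.
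\end{fact}

Fix a transfer protocol. We describe one \emph{round}, which sends $km$
qubits and uses $k$ executions of the protocol. Throughout, $k\to\infty$
with the protocol fixed. For now we let Alice and Bob borrow ebits. Write
$\Phi$ for a maximally entangled state, and $\Sigma_u$,
$u\in\{0,1\}^{2km}$, for the Pauli operators on $km$ qubits.

\subsection{Coherent Execution}
Alice starts to teleport her message, using $km$ ebits, but she applies
the Bell basis change without measuring \cite{Harrow}. The state is
\[
2^{-km}\sum_u\ket{u}_U\otimes\Sigma_u^{M}\ket{\Phi}_{RM},
\]
where Alice holds $U$, Bob holds $M$, and $R$ is the reference.

They take another $km$ ebits. Call Bob's halves $C$. Controlled on $U$,
Alice applies the transpose of $\Sigma_u$ to her halves. This has the same
effect as applying $\Sigma_u$ to $C$.

She now divides her halves into $k$ groups of $m$ qubits. They run the
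transfer protocol on each group, with the group in the role of $V$:
\begin{itemize}
\item A computation is carried out as an isometry.
\item An open transmission is one channel use, and Bob reports the flag.
\item A safe copy is a coherent copy. The $k$ executions run in lockstep
and the copies of each step are made in pairs by Fact~\ref{fact_LLS}. This
wastes $O(1)$ copies in total.
\item For an announcement, Bob measures the required function of $B$ and
sends the outcome to Alice. When the measurement is purified, this
appends the bit to $A$ and to $E$.
\end{itemize}
For one execution with flags $s$, let $A_s(v),B_s(v),E_s(v)$ be the final
lists on input $v$, and define
\[
\ket{\omega_s}:=2^{-m/2}\sum_v\ket{v}_C\ket{A_s(v)}\ket{B_s(v)}\ket{E_s(v)} .
\]
For the flags $\mathbf s=(s_1,\dots,s_k)$ of all executions, put
$\ket{\omega_{\mathbf s}}=\bigotimes_i\ket{\omega_{s_i}}$. None of the above
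operations acts on $C$. So, up to systems that are in a product state with
the rest, the joint state given $\mathbf s$ is
\begin{equation}\label{eq_State}
2^{-km}\sum_u\ket{u}_U\otimes\Sigma_u^{M}\ket{\Phi}_{RM}
\otimes\Sigma_u^{C}\ket{\omega_{\mathbf s}} .
\end{equation}

\subsection{Completing the Teleportation}
Consider one execution, with its own $2m$ bits $U_1$ of $U$ regarded as a
uniform classical variable. Bob's side information is $(S,C,B)$. We
compute its Holevo information about $U_1$.

Since $C$ holds a copy of $v$, the marginals of $\omega_s$ on $B$ and on
$AE$ are diagonal. Their entropies are the Shannon entropies $H(B|S=s)$
and $H(A,E|S=s)$. Averaging over all Pauli operators makes $C$ maximally
mixed and independent of $B$, so Bob's average state has entropy
$m+H(B|S=s)$. For each fixed Pauli operator, purity shows that his state
has entropy $H(A,E|S=s)$. The Holevo information is therefore
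$m+H(B|S)-H(A,E|S)$, and
\begin{equation}\label{eq_HU}
H(U_1|S,C,B)=m-H(B|S)+H(A,E|S).
\end{equation}

Take the function $\varphi$ and the measurements
$\{\Lambda^{y,\mathbf s}_{u'}\}_{u'}$ given by Fact~\ref{fact_DW} for this
source. Alice computes $\varphi(u)$, copies it coherently to Bob, and
uncomputes her own copy. Controlled on the received value $y$, Bob applies
the isometry
$\sum_{u'}(\Lambda^{y,\mathbf s}_{u'})^{1/2}\otimes\ket{u'}_{U'}$ to $CB$.

Compare the result with the ideal state in which $U'$ holds $u$ and
nothing else has changed. Terms with different $u$ are orthogonal because
of the register $U$. Since $\Lambda^{1/2}\ge\Lambda$ for
$0\le\Lambda\le I$, the overlap of the two states is at least
\[
4^{-km}\sum_u\bra{\omega_{\mathbf s}}(\Sigma^C_u)^\dagger
\Lambda^{\varphi(u),\mathbf s}_{u}\,\Sigma_u^C\ket{\omega_{\mathbf s}} .
\]
The average of this quantity over $\mathbf s$ is the probability of
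correct decoding, which is $1-o(1)$. We may thus continue with the ideal
state, at the cost of $o(1)$ in trace distance.

Controlled on $U'$, Bob uncomputes $\varphi(u)$ and applies
$\Sigma_u^\dagger$ to both $M$ and $C$. By \eqref{eq_State}, the state
becomes
\[
\ket{\Phi}_{RM}\otimes\ket{\Phi}_{UU'}\otimes\ket{\omega_{\mathbf s}} .
\]
The message has been delivered, and $UU'$ holds $2km$ ebits.

\subsection{Recovering Entanglement}
For each execution, Bob uses $C$ to uncompute $B_s(v)$. He then measures
$E_s(v)$, which is also a function of $C$, and sends the outcome $e$ to
Alice. Eve's system is now in the basis state $\ket e$. Alice and Bob share
a pure state proportional to
\[
\sum_{v:\,E_s(v)=e}\ket{v}_C\ket{A_s(v)} .
\]
Its squared Schmidt coefficients are the conditional probabilities of $A$
given $E=e$ and $S=s$. The labels $(s,e)$ are known to both parties, take
finitely many values, and are independent and identically distributed
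across executions. Applying Fact~\ref{fact_Conc} separately to each label
gives $kH(A|E,S)-o(k)$ ebits.

\subsection{Resource Count}
By \eqref{eq_HU}, a round makes $kD+o(k)$ coherent copies, where
\[
D:=c+m-H(B|S)+H(A,E|S).
\]
By Fact~\ref{fact_LLS}, and up to terms $o(k)$, the round takes
$k(a+D/(2r))$ channel uses and $k(2m+D/(2r))$ ebits. It returns
$k(2m+H(A|E,S))$ ebits. The random counts lie within $o(k)$ of their means
with probability $1-o(1)$, and we declare an error otherwise.

Since $2r\le1$ and $H(B|S)\le m$, we have
$D/(2r)\ge D\ge H(A|E,S)$. The net consumption of ebits is thus
nonnegative. We replace the consumed ebits through the channel, at $1/r$
uses each. The total number of channel uses per execution is then
\begin{align*}
&a+\frac{D}{2r}+\frac1r\Big(\frac{D}{2r}-H(A|E,S)\Big)\\
&\qquad=a+\kappa D-\frac1rH(A|E,S)=\frac{m}{r^2}-\sigma .
\end{align*}
The last equality uses $H(A,E|S)=m-H(V|A,E,S)$ and $2\kappa-1/r=1/r^2$.

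It remains to remove the borrowed ebits. A round needs a stock of $O(k)$
ebits, which it restores at its end. We create this stock once, with
$O(k)$ channel uses, and then run $J$ rounds. The errors add up to
$J\cdot o(1)$, and the rate is
\[
\frac{Jkm}{Jk(m/r^2-\sigma+o(1))+O(k)} .
\]
Letting first $k\to\infty$ and then $J\to\infty$ proves \eqref{eq_Rate}.

\appendices
\section{Evaluation at $p=1/2$}\label{app_Rate}
We prove Fact~\ref{fact_Num}. At $p=1/2$ we have
$\bar\sigma=\bar g-2\bar e$. The bit $X$ is uniform, and $N$ is independent
of $X$ and independent of $Y$. So \eqref{eq_gbar} and \eqref{eq_ebar} give
\begin{align*}
8\bar g={}&8\bar\ell+4H(Y)+4H(Y|K)+2H(X,K)\\
&+2+2H(N)+H(Z|X,T),\\
16\bar e={}&8\bar\ell+4H(X,Y)+2H(K|X,Y)+4H(Y)\\
&+2H(N)+H(Z|Y,N).
\end{align*}
Since $X$ and $Y$ are independent given $K$,
\[
H(X,K)-H(K|X,Y)=H(X,Y)-H(Y|K).
\]
Subtracting, and using $H(X,Y)=1+H(Y|X)$, we get
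\[
8\bar\sigma=H(Z|X,T)-H(Z|Y,N)-2\big[H(Y|X)-H(Y|K)\big].
\]
This is \eqref{eq_Gain}. We bound its three terms in turn.

\emph{First term.} If $T=0$ then $Z=0$, and if $T=1$ then $Z=K$. The event
$(T,X)=(1,0)$ occurs exactly when $N=1$ and $K'=0$. It has probability
$1/50$, and $K$ is uniform on it. The event $(T,X)=(1,1)$ has probability
$\alpha/2+(1-\alpha)\beta/2=3/50$, and its part with $K=0$ has probability
$\alpha/4=1/100$. Since $h(1/6)=\log6-\frac56\log5>0.65$,
\[
H(Z|X,T)=\tfrac1{50}+\tfrac3{50}\,h(\tfrac16)>0.059 .
\]

\emph{Second term.} If $N=0$ then $Z=Y$, and if $N=1$ then $Z=K$. The event
$Y=1$ has probability $1/24$ and forces $K=1$. Hence
\[
H(Z|Y,N)=\alpha H(K|Y)\le\tfrac1{25}\cdot\tfrac{23}{24}<0.038334 .
\]

\emph{Third term.} Put $\epsilon:=\alpha\beta/2=1/600$. Then
$\Pr(Y=1|X=0)=\epsilon$ and $\Pr(Y=1|X=1)=\beta-\epsilon$. By concavity,
$h(\beta-\epsilon)\le h(\beta)-\epsilon\log11$. Also
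$h(\epsilon)\le\epsilon\log(\mathrm e/\epsilon)$. Therefore
\begin{align*}
2I(K;Y|X)&=h(\epsilon)+h(\beta-\epsilon)-h(\beta)\\
&\le\frac1{600}\log\frac{600\,\mathrm e}{11}<\frac{7.22}{600}<0.012034 .
\end{align*}

Together these give $8\bar\sigma>0.008632$, that is,
$\bar\sigma>0.001079$. Finally, $\bar\ell=13/8$, so
\[
\bar m=3+\tfrac12h(\tfrac1{12})+h(\tfrac1{25})+\tfrac{13}8
<3+0.207+0.243+1.625<5.08 .
\]

\section{Proofs of Facts~\ref{fact_Simple}, \ref{fact_Hash}
and~\ref{fact_LLS}}\label{app_Facts}
\subsection{Proof of Fact~\ref{fact_Simple}}
Let $\mu_F$ and $\nu_F$ be the laws of $F$ under $\mu$ and $\nu$, and put
$\imath(F):=-\log\nu_F(F)$. Under $\nu$, this is a sum of $O(n)$ independent
terms with total mean $H_\nu(F)$. Each term is bounded by a constant that
depends only on $P$. Hoeffding's inequality and \eqref{eq_Dom} give
\begin{equation}\label{eq_Conc}
\mu\big\{|\imath(F)-H_\nu(F)|>n^{2/3}\big\}
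\le 2(n+1)^{24}\,2^{-\Omega(n^{1/3})}=o(1).
\end{equation}
Since $\imath(F)=O(n)$, it follows that
$\mathbb E_\mu[\imath(F)]=H_\nu(F)+o(n)$. Now
$H_\mu(F)=\mathbb E_\mu[\imath(F)]-D(\mu_F\|\nu_F)$, and by \eqref{eq_Dom} the
divergence lies between $0$ and $O(\log n)$.

\subsection{Proof of Fact~\ref{fact_Hash}}
Apply \eqref{eq_Conc} to $F$ and to $(F,F')$. With probability $1-o(1)$
under $\mu$,
\[
-\log\nu(F'|F)\le H_\nu(F'|F)+2n^{2/3}.
\]
For each value of $F$, at most $2^{H_\nu(F'|F)+2n^{2/3}}$ strings satisfy
this inequality. The decoder looks among them for the unique string that
matches the hash bits. Each wrong string matches with probability at most
$2^{-H_\nu(F'|F)-t}$. The error probability is therefore at most
$o(1)+2^{2n^{2/3}-t}=o(1)$.

\subsection{Proof of Fact~\ref{fact_LLS}}
The argument is from \cite{LLS}. To create an ebit, Alice sends halves of
fresh Bell pairs until Bob reports that one has arrived.

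To copy two qubits with basis label $x$, Alice applies the Pauli operator
$\Sigma_x$, controlled on $x$, to her half of an ebit and sends that half.
She repeats this with fresh ebits until a transmission is received. Bob
then holds the Bell state $(\Sigma_x\otimes I)\ket\Phi$, which he maps
unitarily to $\ket x$. Each failed attempt has left the same Bell state
shared between Eve and Bob. Controlled on his copy of $x$, Bob undoes the
Pauli operator in each of these pairs by acting on his own half. The pairs
then no longer depend on $x$, so the copy is exact. Each attempt takes one
channel use and one ebit, and it succeeds with probability $r$.

\begin{thebibliography}{99}
\bibitem{BDS} C.~H. Bennett, D.~P. DiVincenzo, and J.~A. Smolin,
``Capacities of quantum erasure channels,'' \emph{Phys. Rev. Lett.},
vol.~78, p.~3217, 1997.
\bibitem{Bowen} G.~Bowen, ``Quantum feedback channels,'' \emph{IEEE Trans.
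Inf. Theory}, vol.~50, no.~10, 2004.
\bibitem{LLS} D.~Leung, J.~Lim, and P.~Shor, ``Capacity of quantum erasure
channel assisted by backwards classical communication,'' \emph{Phys. Rev.
Lett.}, vol.~103, 240505, 2009; arXiv:0710.5943.
\bibitem{Harrow} A.~W. Harrow, ``Coherent communication of classical
messages,'' \emph{Phys. Rev. Lett.}, vol.~92, 097902, 2004.
\bibitem{BDSS} C.~H. Bennett, I.~Devetak, P.~W. Shor, and J.~A. Smolin,
``Inequalities and separations among assisted capacities of quantum
channels,'' \emph{Phys. Rev. Lett.}, vol.~96, 150502, 2006.
\bibitem{ALeung} A.~W. Leung, ``Quantum entanglement capacity with
classical feedback,'' arXiv:0709.2953, 2007.
\bibitem{Maurer} U.~M. Maurer, ``Secret key agreement by public discussion
from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3,
1993.
\bibitem{Czap} L.~Czap, V.~M. Prabhakaran, C.~Fragouli, and S.~N. Diggavi,
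``Secret communication over broadcast erasure channels with
state-feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, 2015.
\bibitem{BSST} C.~H. Bennett, P.~W. Shor, J.~A. Smolin, and A.~V.
Thapliyal, ``Entanglement-assisted capacity of a quantum channel and the
reverse Shannon theorem,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~10,
2002.
\bibitem{DW} I.~Devetak and A.~Winter, ``Classical data compression with
quantum side information,'' \emph{Phys. Rev. A}, vol.~68, 042301, 2003;
arXiv:quant-ph/0209029.
\bibitem{BBPS} C.~H. Bennett, H.~J. Bernstein, S.~Popescu, and
B.~Schumacher, ``Concentrating partial entanglement by local operations,''
\emph{Phys. Rev. A}, vol.~53, p.~2046, 1996.
\bibitem{BKN} H.~Barnum, E.~Knill, and M.~A. Nielsen, ``On quantum
fidelities and channel capacities,'' \emph{IEEE Trans. Inf. Theory},
vol.~46, no.~4, 2000.
\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information
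Theory}, 2nd~ed. Wiley, 2006.
\bibitem{SW} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated
information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, 1973.
\end{thebibliography}

\end{document}
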